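# Sharp limits on Bose-Einstein condensation without cooling in dimple traps of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive "dimple" potential can condense a harmonically trapped Bose gas without removing any atoms. Earlier work optimized the depth of dimples of a prescribed form. Here we optimize over the form as well. Within self-consistent semiclassical Hartree-Fock theory, we prove that sudden turn-on of any dimple that weakens outward from the trap center condenses fewer than half of the atoms of a dilute thermal cloud. The value 1/2 is sharp. In the ideal-gas limit it is approached by a narrow spike on a broad pedestal, whereas an infinitely narrow dimple alone cannot reach 1/3. For the ideal gas we also find the rate of approach with increasing depth, show that the limit for $k$ sudden steps is exactly $1-2^{-k}$, and solve the shape optimization for quasistatic turn-on.

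## I. Introduction

Pinkse *et al.* [1] showed that the phase-space density of a gas can be raised by changing the shape of its trap. Stamper-Kurn *et al.* [2] used a narrow optical dimple to cross the condensation transition reversibly, and calculated the ideal-gas condensate fraction for an infinitely narrow dimple applied slowly. Dimples later enabled the condensation of cesium [3] and laser cooling to degeneracy [4], and their loading has been optimized as a prelude to evaporation [5,6].

Garrett *et al.* [7] measured the condensate fraction after sudden and quasistatic turn-on of Gaussian dimples of two widths. They observed an optimal depth, which also appeared in their numerical Hartree-Fock calculations. Dutta and Mueller [8] found optimal depths and volumes for a suddenly applied square well, using a kinetic model with a Boltzmann reservoir and no mean field. Without losses, their yield improved as the well became smaller. Kovalchuk *et al.* [9] recently extended that model to repeated extraction. Each of these studies fixes the form of the dimple, and to our knowledge the best yield over all forms has not been determined.

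We solve this problem in the lossless version of the equilibrium model of Ref. [7]. Our main result is that sudden turn-on, followed by rethermalization, always gives

$$N_0/N<\tfrac12 .\tag{1}$$

This holds for every depth and profile, with the mean fields of both condensate and thermal cloud included. The constant cannot be lowered. For an ideal gas at initial temperature $T_{\rm i}$, the supremum over dimples of depth at most $\alpha k_{\rm B}T_{\rm i}$ is

$$\sup\frac{N_0}{N}=\frac12-\frac{\ln\ln\alpha}{3\ln\alpha}+O\!\left(\frac1{\ln\alpha}\right),\qquad\alpha\to\infty .\tag{2}$$

If the ideal gas undergoes $k$ sudden changes of the dimple and rethermalizes after each, then

$$\sup N_0/N=1-2^{-k},\tag{3}$$

and the supremum is not attained. The limits $1/2$ and $1-2^{-k}$ are independent of the initial phase-space density.

Section II defines the model. Section III derives Eqs. (1) and (2). Section IV derives Eq. (3) and the quasistatic optimum, and Sec. V concludes. The appendices contain the supporting estimates.

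## II. Model

We set $k_{\rm B}=1$. The potential is $V=V_h-W$, where $V_h$ is a three-dimensional harmonic trap of any anisotropy, with geometric mean frequency $\bar\omega$. A *dimple* is any continuous $W\ge0$ that is nonincreasing along every ray from the trap center. Its depth is $A=W(0)$. The laser sheet of Ref. [7] is an example, as is any sum of centered Gaussian wells.

Let $n=n_0+n_{\rm th}$ be the sum of the condensate and thermal densities, and let $U_0=4\pi\hbar^2a/m\ge0$. The Hartree-Fock and Thomas-Fermi equations [7,10] are

$$\rho\equiv n_{\rm th}\lambda^3=g_{3/2}(e^{-y}),\qquad Ty\equiv\phi=V+2U_0n-\mu\ge0,\tag{4}$$

with $\phi=U_0n_0$ wherever $n_0>0$. Here $\lambda=(2\pi\hbar^2/mT)^{1/2}$ and $g_l(z)=\sum_{j\ge1}z^j/j^l$. With integrals taken over position, the energy $E=K+I+\int Vn$ and entropy $S$ are given by

$$K=\frac{3T}{2\lambda^3}\int g_{5/2}(e^{-y}),\qquad I=U_0\int\left(n^2-\tfrac12n_0^2\right),$$

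$$S=\frac YT+\frac1{\lambda^3}\int g_{5/2}(e^{-y}),\qquad Y\equiv K+\int\phi\,n_{\rm th}.\tag{5}$$

Since $z\le g_{5/2}(z)\le g_{3/2}(z)\le\zeta(3/2)z$, we have $\frac12N_{\rm th}T\le K\le\frac32N_{\rm th}T$. We write $Z=\lambda^{-3}\int e^{-V_h/T}=(T/\hbar\bar\omega)^3$.

An equilibrium state is a solution of Eq. (4) that locally minimizes $E$ at fixed $N$ and $S$. If there are several, our bounds hold for each. For $a=0$ the equilibrium at given $N$ and $E$ is unique and maximizes $S$. Its condensate is a point mass at the origin, present only if $\mu=-A$.

Two properties of equilibrium will be needed. First, rescale $(\mathbf r,\mathbf p)\to(c\mathbf r,\mathbf p/c)$ with $c<1$. This preserves $N$ and $S$, multiplies $K$, $I$ and $\int V_hn$ by $c^{-2}$, $c^{-3}$ and $c^2$, and cannot increase $-\int Wn$. The energy cannot fall for $c$ near 1, so we obtain the virial inequality

$$\int V_hn\le K+\tfrac32I.\tag{6}$$

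For $W=0$ we may also take $c>1$, and equality holds. Second, Appendix A shows that

$$S\le H\equiv\int n_{\rm th}\left(\tfrac52-\ln\rho\right).\tag{7}$$

Jensen's inequality gives $-\int n_{\rm th}\ln\rho\le\int n_{\rm th}V_h/T+N_{\rm th}\ln(Z/N_{\rm th})$. Hence, for the ideal gas,

$$S\le N_{\rm th}\left[4+\ln(Z/N_{\rm th})\right].\tag{8}$$

The initial state, labeled i, is any uncondensed equilibrium in the bare trap with

$$0\le a/\lambda_{\rm i}\le1/50.\tag{9}$$

The experiments of Ref. [7] had $a/\lambda_{\rm i}<0.014$. Define

$$u=\frac{V_h}{T_{\rm i}},\quad D=\frac N{Z_{\rm i}},\quad\sigma=-\langle\ln\rho_{\rm i}\rangle,\quad\kappa=\frac{K_{\rm i}-7I_{\rm i}}{NT_{\rm i}},$$

where $\langle\cdot\rangle$ is the average over $n_{\rm i}/N$. Let $\nu(b)$ be the fraction of initial atoms with $u\le b$. Appendix B proves that Eq. (9) implies

$$\sigma+\tfrac12\ln D\ge0.94,\quad\kappa\ge0.86,\quad\nu(3)\ge0.88,\quad\langle u\rangle\le1.6,\quad E_{\rm i}\le4NT_{\rm i}.\tag{10}$$

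Constants in $O(\cdot)$ terms may depend on the initial state.

## III. Sudden transformations across the critical point

### A. Upper bound for an arbitrary dimple

We bound the final entropy from below using energy conservation, and from above using Eq. (6). Both steps are forms of the Gibbs inequality. Eliminating the potential in favor of the density is an idea familiar from thermal density functional theory [11,12].

Unlabeled quantities refer to the final equilibrium. Put

$$q=N_{\rm th}/N,\qquad\tau=T/T_{\rm i},\qquad L=\tfrac32\ln\tau .$$

The density is frozen during the turn-on, so $E=K_{\rm i}+I_{\rm i}+\int Vn_{\rm i}$. Substituting $V=\phi-2U_0n+\mu$ on both sides and using $\phi n_0=U_0n_0^2$ gives

$$Y=K_{\rm i}+\int\phi\,n_{\rm i}+I+I_{\rm i}-2U_0\int nn_{\rm i}.\tag{11}$$

Now $2nn_{\rm i}\le n^2/8+8n_{\rm i}^2$, while $I\ge\frac12U_0\int n^2$ and $I_{\rm i}=U_0\int n_{\rm i}^2$. Therefore

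$$\frac YT\ge\frac{N\kappa}\tau+\frac{3I}{4T}+\int y\,n_{\rm i}.\tag{12}$$

Let $h(\mathbf r)$ equal a constant $s\ge0$ where $u\le b$, and zero elsewhere. We estimate $S+\int hn_{\rm th}$ in two ways.

*From below.* Both $g_{5/2}(e^{-y})$ and $g_{3/2}(e^{-y})$ exceed $e^{-y}$. Minimizing over $y$ at each point gives

$$yn_{\rm i}+(1+h)\lambda^{-3}e^{-y}\ge n_{\rm i}\left[1-\ln(n_{\rm i}\lambda^3)+\ln(1+h)\right].\tag{13}$$

Since $n_{\rm i}\lambda^3=\rho_{\rm i}e^{-L}$, Eqs. (5), (12) and (13) yield

$$S+\int hn_{\rm th}\ge\frac{3I}{4T}+N\left[\frac\kappa\tau+1+\sigma+L+\nu(b)\ln(1+s)\right].\tag{14}$$

*From above.* We use Eq. (7) and the inequality $\rho(1+t-\ln\rho)\le e^t$, with $t=h-\xi-V_h/2T$ and $\xi=\ln(2^{5/2}Z/N)$:

$$S+\int hn_{\rm th}\le\left(\tfrac32+\xi\right)N_{\rm th}+\int\frac{V_hn_{\rm th}}{2T}+\frac1{\lambda^3}\int e^{h-\xi-V_h/2T}.\tag{15}$$

By Eq. (6), the middle term is at most $\frac34N_{\rm th}+3I/4T$. The Gaussian weight $\lambda^{-3}e^{-\xi-V_h/2T}$ integrates to $N/2$. Bounding it by its peak value shows that a fraction at most $(b/2\tau)^{3/2}/\Gamma(5/2)$ of it lies in $u\le b$.

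The final interaction energy cancels between Eqs. (14) and (15), leaving

$$q\Lambda\ge\tfrac12+\sigma+L+G,\tag{16}$$

where

$$\Lambda=2L-\ln D+\tfrac94+\tfrac52\ln2,\qquad G=\frac\kappa\tau+\nu(b)\ln(1+s)-\frac{e^s-1}{3\sqrt{2\pi}}\left(\frac b\tau\right)^{3/2}.$$

For $s=0$ the right side of Eq. (16) is positive, because $\sigma\ge-\ln\zeta(3/2)>-0.97$ and $L+0.86/\tau>0.66$ for all $\tau>0$. Thus $\Lambda>0$. Subtracting $\Lambda/2$ and using Eq. (10) gives

$$\Lambda\left(q-\tfrac12\right)\ge\sigma+\tfrac12\ln D-\tfrac58-\tfrac54\ln2+G\ge G-0.552.\tag{17}$$

It remains to choose $s$ and $b$.

- For $\tau\le3/2$, take $s=0$. Then $G\ge0.86/\tau>0.57$.
- For $\tau\ge3/2$, take $b=3$ and $e^s=1+1.24\sqrt\tau$. The subtracted term in $G$ is then less than $0.86/\tau$, so $G\ge0.88\ln[1+\ln(1+1.24\sqrt\tau)]>0.57$.

In both cases $q-\frac12>0.018/\Lambda$, which proves Eq. (1). Additional heating only turns Eq. (11) into an inequality in the direction already used, so it cannot evade the bound.

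For the dependence on depth, note that $NT/4<K\le E_{\rm i}+NA$. A depth $A\le\alpha T_{\rm i}$ therefore forces

$$L\le L_{\max}=\tfrac32\ln(16+4\alpha).$$

At large $L$ choose $b=L$ and $s=L/2$. Markov's inequality gives $\nu(L)\ge1-1.6/L$, so $G\ge\ln L-O(1)$. There are thus constants $C$ and $L_0$ such that

$$q-\tfrac12\ge\frac{\ln L-C}{2L}\qquad(L\ge L_0),$$

with the right side decreasing in $L$. For $L\le L_0$, the bound $0.018/\Lambda$ exceeds a positive constant. At large $\alpha$ the weakest case is therefore $L=L_{\max}$. This proves the upper bound in Eq. (2), including interactions.

### B. Comparison with the bound: narrow dimple

For the ideal gas, Eq. (11) reduces to

$$Y=K_{\rm i}+\int\phi\,n_{\rm i}.\tag{18}$$

Consider a condensed final state in a dimple of vanishing width, so that $\phi=V_h+A$ almost everywhere, and put $x=A/T$. Then $N_{\rm th}=Zg_3(e^{-x})$ and $Y\le N_{\rm th}T(x+3)$. The initial state has $D\le\zeta(3)$ and $E_{\rm i}/NT_{\rm i}\ge3\zeta(4)/\zeta(3)>2.70$. Hence

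$$q(x+3)\ge x+2.70/\tau,\qquad\tau^3\le q\,\zeta(3)e^x .$$

If $q\le2/3$, these imply $x/3+2.9e^{-x/3}\le2$. But the left side is at least $1+\ln2.9>2$. An infinitely narrow dimple therefore gives $N_0/N<1/3$ at every depth.

### C. Comparison with the bound: two-scale dimple

We now construct dimples that approach the bound. For use in Sec. IV, we let the ideal gas start from equilibrium in any dimple, with temperature $T'$, thermal number $N'$ and $D'=N'/Z'$.

Fix a new dimple and set $\mu=-A$, so that $\phi=V_h+A-W$. Both $Y$ and $N_{\rm th}$ then increase continuously from zero with $T$. Suppose that at some trial temperature

$$Y>K'+\int\phi\,n',\qquad N_{\rm th}<N.\tag{19}$$

Energy balance is then reached at a lower temperature. The true final state is thus condensed and has fewer thermal atoms than the trial state.

Take $L$ large, $T=T'e^{2L/3}$ and $\frac12\le\beta\le1$. Define

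$$W=A-T\min\left\{\frac{V_h}\delta,\;x_1+\frac{V_h}{T'},\;x_2\right\},\qquad A=Tx_2,\tag{20}$$

$$x_1=L+\ln(L/D'),\qquad x_2=2L-\ln(\beta D').$$

This is a parabolic pedestal covering the original cloud, plus a central spike whose width is set by $\delta$. By dominated convergence it suffices to verify Eq. (19) as $\delta\to0$.

In that limit $y\ge x_1$ and $e^{-y}\le e^{-x_1-V_h/T'}+e^{-x_2-V_h/T}$ away from the origin. Using $g_{3/2}(z)\le z/(1-z)$, we find

$$N_{\rm th}\le N'\,\frac{\beta+1/L}{1-e^{-x_1}}.$$

The region outside the pedestal, $V_h>(x_2-x_1)T'$, alone gives

$$Y/T\ge x_2\beta N'\left[1-O(L^{3/2}e^{-L})\right]=N'\left[2\beta L+O(1)\right].$$

Any existing condensate sits where $\phi=0$, and Eq. (6) gives $\int V_hn'\le K'\le\frac32N'T'$. Therefore

$$\frac1T\left(K'+\int\phi\,n'\right)\le N'\left(x_1+\tfrac32+\frac{3T'}T\right)=N'\left[L+\ln L+O(1)\right].$$

Condition (19) thus holds for $\beta=\frac12+(\ln L+C)/2L$ with a sufficiently large constant $C$. For small positive $\delta$ the final state obeys

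$$\frac{N_{\rm th}}{N'}\le\frac12+\frac{\ln L+O(1)}{2L}.\tag{21}$$

The depth is continuous in $L$ and satisfies $\ln(A/T')=\frac23L+\ln L+O(1)$. Setting $N'=N$ and $T'=T_{\rm i}$ completes the proof of Eq. (2).

The constant $1/2$ is also sharp if we insist on $a>0$. Fix $W$, $N$ and $T_{\rm i}$, and follow any family of final equilibria as $a\to0$.

By Sec. III A, $T$ stays bounded, so $U_0n_{\rm th}\to0$ uniformly. Equation (4) gives $\phi=|V+2U_0n_{\rm th}-\mu|$ and $U_0n_0=(\mu-V-2U_0n_{\rm th})_+$. Since $N_0\le N$, we must have $\limsup\mu\le-A$. Hence $I\to0$ and any condensate shrinks to the origin. The bound $N_{\rm th}>N/2$ keeps $T$ away from zero and $\mu$ bounded below. By dominated convergence, every limit point is the ideal-gas equilibrium satisfying Eq. (18). The condensate fraction therefore tends to its ideal value.

### D. Discussion

The value $1/2$ has a simple interpretation. A sudden turn-on that heats the gas by a large factor $\tau$ creates an entropy of at least about $\frac32N\ln\tau$, corresponding to three momentum components per atom. Only thermal atoms can store it. Each holds at most about $3\ln\tau$, corresponding to three momenta and three positions. Half of the atoms must therefore remain thermal.

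The approach to $1/2$ is logarithmic, so gains at laboratory depths are modest. They do not, however, require extreme depths. Appendix C shows that, for an ideal gas at its critical point, a two-scale dimple of depth $18.4T_{\rm i}$ already exceeds $1/3$.

The same estimates show why a fixed profile has an optimal depth, as found in Refs. [7,8]. Take an ideal gas and $W=A\chi$, with $\chi$ Lipschitz, nonconstant and $\chi(0)=1$. If the final state is condensed, Eqs. (1), (8) and (18) give

$$\langle1-\chi\rangle A/T\le S/N\le4+\ln(2Z/N).$$

As $A\to\infty$, this requires $T\to\infty$ and $A/T=O(\ln\tau)$. Then $y\le2$ on a ball of radius proportional to $1/\ln\tau$. The thermal population of this ball grows at least as $\tau^{3/2}/\ln^3\tau$ and eventually exceeds $N$, a contradiction. Every such profile thus loses its condensate at large depth, although the yield optimized over profiles tends to $1/2$.

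## IV. Stepwise and quasistatic turn-on

Throughout this section the gas is ideal.

### A. A sequence of sudden steps

Let $j=1,\dots,k$ label the successive equilibria in arbitrary dimples, with $j=0$ the initial state. Let $M_j$ be their thermal populations. Repeated use of Eq. (21) brings $M_k/N$ arbitrarily close to $2^{-k}$. We now prove by induction that $M_j>2^{-j}N$ for $j\ge1$. The case $j=1$ is Eq. (1).

A sudden change preserves the entropy and rethermalization cannot lower it, so $S_j\ge S_{j-1}$. With $z$ the initial fugacity,

$$S_0/N=4g_4(z)/g_3(z)-\ln z\ge4\zeta(4)/\zeta(3).$$

Since $\phi\ge V_h$, we also have $S_j\le4\zeta(4)Z_j$. Hence $Z_j\ge N/\zeta(3)$ at every stage.

Equation (18) holds for each step, and an existing condensate contributes a nonnegative amount to its right side. Apply Eq. (13) with $h=0$ to the previous thermal density, and put $L_j=\frac12\ln(Z_j/Z_{j-1})$. With Eq. (7) this gives

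$$S_j\ge H_{j-1}+M_{j-1}\left(L_j-\tfrac32\right)\ge S_{j-1}+M_{j-1}\left(L_j-\tfrac32\right).$$

In the last expression we may replace $M_{j-1}$ by $2^{1-j}N$. For $L_j\ge\frac32$ this follows from $M_{j-1}\ge2^{1-j}N$, and otherwise from $S_j\ge S_{j-1}$. In terms of $\Phi_j=2^jS_j/N-\ln(Z_j/N)$, the result is

$$\Phi_j\ge2\Phi_{j-1}+\ln(Z_{j-1}/N)-3\ge2\Phi_{j-1}-3.19.\tag{22}$$

For $j=1$, the first inequality and $N=Z_0g_3(z)$ give

$$\Phi_1\ge\frac{8g_4(z)}{g_3(z)}+\ln\frac{g_3(z)}{z^2}-3\ge\frac{8\zeta(4)}{\zeta(3)}+\ln\frac98-3>4.32 .$$

Thus $\Phi_2>5.45>4+2\ln2$, and Eq. (22) carries $\Phi_j>4+j\ln2$ forward at each later stage. Equivalently,

$$S_j>2^{-j}N\left[4+\ln(2^jZ_j/N)\right].$$

The right side of Eq. (8) increases with $N_{\rm th}$ up to $e^3Z_j>N$. Therefore $M_j>2^{-j}N$, which closes the induction and proves Eq. (3).

### B. Quasistatic turn-on

For isentropic turn-on, define $T_*$ and $x_*=A/T_*$ by

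$$Z_*\left[4g_4(e^{-x_*})+x_*g_3(e^{-x_*})\right]=S_{\rm i}.\tag{23}$$

Appendix D proves that, over all dimples of depth at most $A$,

$$\sup N_0/N=\max\left\{0,\;1-Z_*g_3(e^{-x_*})/N\right\}.\tag{24}$$

This expression is the narrow-dimple result of Stamper-Kurn *et al.* [2]. What we add is that no other shape does better.

At large $\alpha=A/T_{\rm i}$, Eq. (23) gives $x_*\sim3\ln\alpha$, so the thermal fraction vanishes as $S_{\rm i}/(3N\ln\alpha)$. The narrow limit is thus optimal for slow turn-on, although Sec. III shows that it is not optimal for sudden turn-on.

## V. Conclusions

We have found the best condensate fraction obtainable from a suddenly applied dimple of any shape and depth. In semiclassical Hartree-Fock theory the sharp ceiling is $1/2$, and it is approached by a two-scale dimple as interactions become weak. For the ideal gas, each further step halves the smallest possible thermal fraction.

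These results assume full rethermalization and a fixed atom number. They do not include three-body loss, which would be important in a tight spike. They also do not address the growth time, or the discrepancy between theory and experiment reported in Ref. [7] for sudden turn-on of the narrow dimple.

## Appendix A: Entropy inequality

Put $z=e^{-y}$ and $\pi_j=z^jj^{-3/2}/\rho$. These weights sum to one, and $t\equiv\pi_1\ge1/\zeta(3/2)>0.38$. Equation (7) follows from the pointwise inequality

$$-\ln t\le\tfrac52\sum_j\pi_j(1-1/j).$$

The right side is at least $\frac54(1-t)$. Since $\pi_2\le2^{-3/2}t$, it is also at least $\frac53(1-t)-0.15t$.

The first linear function is at least $-\ln t$ at $t=2/3$ and $t=1$. The second exceeds $-\ln t$ at $t=0.38$ and $t=2/3$. Convexity of $-\ln t$ covers both intervals.

## Appendix B: The interacting initial state

All quantities here refer to the initial state. Put $\gamma=4a/\lambda_{\rm i}\le0.08$, $\tilde\mu=\mu/T_{\rm i}$ and $z=e^{-y}$. Equation (4) becomes $y=u+\gamma\rho-\tilde\mu$, so $\rho$ decreases with $u$. With c denoting the trap center, $\tilde\mu=\gamma\rho_c-y_c\le0.209$. Write

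$$\rho=e^{\tilde\mu-u}w,\qquad w=(\rho/z)e^{-\gamma\rho}.$$

Clearly $w\le\zeta(3/2)$. Also $w\ge1$. Otherwise $z>\rho(1-\gamma\rho)\ge0.79\rho$, which would give $\rho\ge z+z^2/3>\rho-0.08\rho^2+0.2\rho^2>\rho$.

Let an overbar denote the average with weight $u^{1/2}e^{-u}/\Gamma(3/2)$. Then $D=e^{\tilde\mu}\overline w$ and $\langle F\rangle=\overline{Fw}/\overline w$. Integration by parts gives

$$D=\frac1{\Gamma(5/2)}\int_0^{\rho_c}u^{3/2}\,d\rho,\qquad u=(y-y_c)+\gamma(\rho_c-\rho).$$

Minkowski's inequality, applied to the two terms of $u$, yields

$$D^{2/3}\le g_3(z_c)^{2/3}+\left(\frac8{15\sqrt\pi}\right)^{2/3}\gamma\rho_c^{5/3}.$$

Set $\eta=\gamma\rho_c$, so that $e^{\tilde\mu}=z_ce^\eta$. Using $g_l(z_c)\le\zeta(l)z_c$ and maximizing over $\eta$, we obtain

$$\overline w^{\,2/3}\le(1.131+0.852\eta)e^{-2\eta/3}<1.14 .$$

Hence $1\le\overline w<1.22$. The bounds in Eq. (10) now follow.

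*Entropy.* Since $w\ge1$, we have $\langle u\rangle\ge1.5/\overline w$. Convexity gives $w\ln w\le1.56(w-1)$ on $[1,\zeta(3/2)]$. Thus

$$\sigma+\tfrac12\ln D=\langle u\rangle-\langle\ln w\rangle+\tfrac12\ln\overline w-\tfrac12\tilde\mu\ge\frac{3.06}{\overline w}+\tfrac12\ln\overline w-1.665 .$$

The last expression decreases on $[1,1.22]$ and exceeds $0.94$ at $1.22$.

*Energies.* The identity $\rho w=e^{\tilde\mu-u}+(e^{\tilde\mu-u}+\rho)(w-1)$ and $\overline{e^{-u}}=2^{-3/2}$ give

$$\langle\rho\rangle\le\frac{0.436+3.846(\overline w-1)}{\overline w}<1.06 .$$

Therefore $\iota\equiv I_{\rm i}/NT_{\rm i}=\frac12\gamma\langle\rho\rangle\le0.0424$. Equality in Eq. (6) gives $\kappa=\langle u\rangle-8.5\iota>0.86$ and $\langle u\rangle\le1.5(1+\iota)<1.6$. It follows that $E_{\rm i}<4NT_{\rm i}$.

*Tail.* For $u>3$ we have $z\le e^{0.209-3}<0.062$, so $w\le1/(1-z)<1.07$. The overbar weight of this region is $\operatorname{erfc}\sqrt3+2\sqrt{3/\pi}\,e^{-3}<0.112$. Hence $1-\nu(3)<0.12$.

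## Appendix C: An example at moderate depth

Take an ideal gas at its critical point, for which $D=\zeta(3)$ and $K_{\rm i}/NT_{\rm i}=\langle u\rangle=3\zeta(4)/2\zeta(3)<1.3506$. Apply the pedestal $(6T_{\rm i}-3V_h)_+$ plus a narrow spike of depth $12.4T_{\rm i}$. At the trial temperature $T=4T_{\rm i}$, and as the spike width tends to zero,

$$y=\min\{3.1+u,\;4.6+u/4\}.$$

The branches meet at $u=2$. The required regularized incomplete gamma functions are

$$P_{3/2}(2)=0.7385,\quad P_{5/2}(2)=0.4506,\quad P_{3/2}(\tfrac12)=0.1987,\quad P_{5/2}(\tfrac12)=0.0374 .$$

Put $Q_l=1-P_l$, $p_1=8e^{-3.1}/\zeta(3)$ and $p_2=64e^{-4.6}/\zeta(3)$. Keeping the first term of each Bose series gives

$$\frac Y{NT}\ge p_1\left[4.6P_{3/2}(2)+1.5P_{5/2}(2)\right]+p_2\left[6.1Q_{3/2}(\tfrac12)+1.5Q_{5/2}(\tfrac12)\right]>4.605 .$$

In the same way, $\langle(u-2)_+\rangle\ge[1.5Q_{5/2}(2)-2Q_{3/2}(2)]/\zeta(3)>0.25$. Hence

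$$\frac{K_{\rm i}+\int\phi\,n_{\rm i}}{NT}=3.1+\tfrac54\langle u\rangle-\tfrac34\langle(u-2)_+\rangle<4.601 .$$

Finally, $g_{3/2}(z)\le1.017z$ for $z\le e^{-3.1}$, so

$$q\le1.017\left[p_1P_{3/2}(2)+p_2Q_{3/2}(\tfrac12)\right]<0.662 .$$

Condition (19) holds, and $N_0/N>0.338$.

## Appendix D: Quasistatic optimum

Let $S_h(M,T)$ be the entropy of $M$ thermal atoms in the bare trap. It is given parametrically by

$$M=Zg_3(e^{-x}),\qquad S_h=Z\left[4g_4(e^{-x})+xg_3(e^{-x})\right].$$

By the Cauchy-Schwarz inequality, $g_l(e^{-x})/g_{l-1}(e^{-x})$ increases with $x$. Since $\partial S_h/\partial M=x+3g_3/g_2$, the function $S_h$ is increasing and concave in $M$. It vanishes at $M=0$ and is homogeneous of degree one in $(M,Z)$, so it is also nondecreasing in $T$.

At fixed $T$, the local entropy density is likewise concave in $n_{\rm th}$. Its derivative is $\theta(y)=y+3g_{3/2}/2g_{1/2}$, which is positive and increases with $y$.

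Consider a condensed state in a dimple of depth at most $A$, in coordinates that make $V_h$ isotropic. Along each ray, $y-V_h/T$ is nondecreasing and lies in $[0,A/T]$. Replace it by the constant $x$ that preserves the thermal population per solid angle, and call the resulting density $\hat n$.

The difference $n_{\rm th}-\hat n$ changes sign at most once, from positive to negative, and integrates to zero along the ray. By concavity, the original entropy per solid angle exceeds the new one by at most

$$\int_0^\infty\theta(x+V_h/T)\,(n_{\rm th}-\hat n)\,r^2dr\le0,$$

because $\theta$ increases along the ray. Averaging over rays with Jensen's inequality gives $S\le S_h(N_{\rm th},T)$.

Since $y\le(V_h+A)/T$, the entropy is also at least the left side of Eq. (23) evaluated at $T$. That expression increases with $T$, so $S=S_{\rm i}$ implies $T\le T_*$. With $M_*=Z_*g_3(e^{-x_*})$, we conclude that

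$$S_h(M_*,T_*)=S_{\rm i}\le S_h(N_{\rm th},T)\le S_h(N_{\rm th},T_*).$$

Thus $N_{\rm th}\ge M_*$. If $M_*<N$, dimples of depth $A$ and shrinking width approach equality by dominated convergence. This proves Eq. (24).

## References

[1] P. W. H. Pinkse *et al.*, Phys. Rev. Lett. **78**, 990 (1997).

[2] D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **81**, 2194 (1998).

[3] T. Weber *et al.*, Science **299**, 232 (2003).

[4] S. Stellmer, B. Pasquiou, R. Grimm, and F. Schreck, Phys. Rev. Lett. **110**, 263003 (2013).

[5] Z.-Y. Ma, C. J. Foot, and S. L. Cornish, J. Phys. B **37**, 3187 (2004).

[6] D. Comparat *et al.*, Phys. Rev. A **73**, 043410 (2006).

[7] M. C. Garrett *et al.*, Phys. Rev. A **83**, 013630 (2011); arXiv:1011.0296.

[8] S. Dutta and E. J. Mueller, Phys. Rev. A **91**, 013601 (2015).

[9] K. Kovalchuk *et al.*, arXiv:2606.11428 (2026).

[10] S. Giorgini, L. P. Pitaevskii, and S. Stringari, J. Low Temp. Phys. **109**, 309 (1997).

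[11] N. D. Mermin, Phys. Rev. **137**, A1441 (1965).

[12] A. Palamara, F. Plastina, A. Sindona, and I. D'Amico, arXiv:2409.02559 (2024).
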